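# Direction-selected soliton emission in the merging and splitting of dipolar Bose-Einstein condensates

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the merging and splitting dynamics of a uniform quasi-two-dimensional dipolar condensate for a weak, wide barrier. We prove, with an error bound that tolerates two-dimensional noise, that the emitted pulses obey a Benjamin-Ono equation. Its dispersion is proportional to $\cos^2\alpha-\sin^2\alpha\cos^2\theta$, where $\alpha$ is the tilt of the dipoles and $\theta$ is the angle between their in-plane projection and the barrier normal. Where this factor is negative, merging emits dark solitons and splitting emits none. Where it is positive, splitting emits bright supersonic solitons and merging emits none. We determine the heights, widths and speeds of the solitons and bound their number from below. For barriers of any strength, we show that every nonzero tilt produces anisotropy, and we identify the directions in which merging is exactly integrable.

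## I. Introduction

Condensates of chromium, dysprosium and erbium have made the anisotropic dipolar interaction accessible in superfluids [1,2], recently also in two dimensions [3]. This interaction can soften the excitation spectrum into a roton [4]. In a thin layer it adds to the effective coupling a term proportional to the modulus of the wave vector, which depends on direction when the dipoles are tilted [5,6].

Suddenly merging or splitting an ordinary condensate creates dispersive shocks and soliton trains [7]. Gautam and Mukerjee [8] simulated both quenches for a trapped dipolar gas. At the tilt $\alpha=\pi/4$ they found different dynamics for two perpendicular barriers, and attributed the difference to a roton-like mode. Both barriers produced four dark solitons on merging, with unequal speeds. The difference on splitting was small. Later numerical work has treated merging droplets [9] and the stability of straight dark solitons under tilted polarization [10].

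On the analytical side, long waves in a condensate with contact interactions are known to obey the Korteweg-de Vries equation [11]. The Benjamin-Ono (BO) equation [12] arises instead for inverse-square interactions in one dimension [13], and its soliton resolution has recently been proved [14]. To our knowledge it has not been derived for a dipolar condensate, and no analytical theory of the quenches of Ref. [8] is available.

Here we give such a theory for weak barriers. It covers every tilt, and every direction in which the dispersion coefficient is nonzero. The resulting anisotropy is qualitative: for $\alpha>\pi/4$, rotating the barrier switches soliton emission on or off, in splitting as well as in merging.

Section II introduces the model. In Sec. III we prove that the BO description is valid, find its soliton content, and apply it to the two quenches. Section IV collects the results and their limits.

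## II. Mean field description of the dipolar condensate

The atoms have scattering length $a$ and dipolar length $a_{\rm dd}>0$, and occupy the axial oscillator ground state of width $l_z$. The dipoles make an angle $\alpha\in[0,\pi/2]$ with the $z$ axis. We assume $a_{\rm eff}=a+a_{\rm dd}(3\cos^2\alpha-1)>0$.

For a reference density $n_0$, set $\mu=2\sqrt{2\pi}\,\hbar^2a_{\rm eff}n_0/(ml_z)$. We measure density in $n_0$, energy in $\mu$, time in $\hbar/\mu$ and length in $\xi=\hbar/\sqrt{m\mu}$. The quasi-two-dimensional Gross-Pitaevskii equation (GPE) of Refs. [6,8] becomes

$$
i\psi_t=\left[-\tfrac12\nabla^2+V_{\rm tr}+V+Wn-1\right]\psi,\qquad n=|\psi|^2, \tag{1}
$$

with trap $V_{\rm tr}$ and barrier $V$. The operator $W$ multiplies Fourier components by

$$
\hat W(\mathbf k)=1-\beta(\vartheta)F(\ell k),\qquad
\beta(\vartheta)=\frac{3a_{\rm dd}}{a_{\rm eff}}\left(\cos^2\alpha-\sin^2\alpha\cos^2\vartheta\right). \tag{2}
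$$

Here $\ell=l_z/(\sqrt2\,\xi)$, $\vartheta$ is the angle between $\mathbf k$ and the dipole projection, and

$$
F(q)=\sqrt\pi\,q\,e^{q^2}{\rm erfc}(q)=2q\int_0^\infty e^{-s^2-2qs}\,ds .
$$

The integral shows that $0<F<1$ and $0\le\sqrt\pi q-F\le2q^2$ for $q>0$, and that $qF'$ is bounded. Hence $\hat W$ and $k|\nabla\hat W|$ are bounded.

We take the $x$ axis normal to the barrier, at an angle $\theta\in[0,\pi/2]$ to the dipole projection. The barriers $V^\perp_{\rm obs}$ and $V^\parallel_{\rm obs}$ of Ref. [8] have $\theta=0$ and $\theta=\pi/2$. Along this axis

$$
\hat W(k_x,0)=1-b|k_x|+O(k_x^2),\qquad b=\sqrt\pi\,\ell\,\beta(\theta). \tag{3}
$$

For $\alpha>0$, the coefficient $b$ increases strictly with $\theta$. It is negative exactly when $\cos\theta>\cot\alpha$, which requires $\alpha>\pi/4$.

The Bogoliubov spectrum is $\omega^2=k^2(\hat W+k^2/4)$. We assume that the uniform gas is strictly stable, meaning that for some $\kappa>0$

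$$
\hat W(\mathbf k)+k^2/4\ge\kappa(1+k^2). \tag{4}
$$

This holds whenever $b<1$ at $\theta=\pi/2$. For the couplings and peak density of Ref. [8], $\beta(0)=0$, $\beta(\pi/2)=3/2$ and $\ell\approx0.29$. Then $b\le0.78$, so Eq. (4) is satisfied.

Some anisotropy is present at every $\alpha>0$, for any barrier strength and any isotropic trap. Suppose that two orientations $\theta\ne\theta'$ had the same positive, normalizable stationary state in the frame of the barrier. Subtracting the two equations makes $(W_\theta-W_{\theta'})n$ a constant. This function is square integrable, so the constant is zero. But $\hat W_\theta-\hat W_{\theta'}$ is nonzero almost everywhere, which forces $n=0$. The two runs therefore always differ, and the task is to find how.

## III. Merging and splitting dynamics

From now on $V_{\rm tr}=0$, and the gas fills a channel with $x\in\mathbb R$ and with $y$ periodic, of period $L\ge1$. The two quenches are labeled by $\sigma$:

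- In merging ($\sigma=0$), the initial state $\psi_{\rm in}$ is the stationary state of the barrier, which is removed at $t=0$.
- In splitting ($\sigma=1$), $\psi_{\rm in}=1$ and the barrier is switched on at $t=0$.

In both cases the potential for $t>0$ is $\sigma V$. A weak, wide barrier has the form

$$
V(x)=\varepsilon U(X),\qquad X=\varepsilon x,\qquad\varepsilon\ll1 .
$$

The profile $U\ge0$, $U\not\equiv0$, is a Schwartz function (for example a Gaussian) or a Lorentzian.

Let $D=-i\partial_X$, and let $u(X,\tau)$ solve the BO equation

$$
u_\tau+\partial_XQ[u]=0,\qquad Q[u]=\tfrac34u^2-\tfrac b2|D|u,\qquad u(X,0)=\left(\sigma-\tfrac12\right)U . \tag{5}
$$

The outgoing pulses and the predicted density are

$$
u_\pm=u(X\mp\varepsilon t,\pm\varepsilon^2t),\qquad n_{\rm BO}=1-\sigma V+\varepsilon(u_++u_-).
$$

We first establish that this prediction is valid.

**Theorem 1.** *Assume Eq. (4) and $b\ne0$, and fix $\tau_0>0$. There are constants $C,\delta_0>0$, independent of $\varepsilon$ and $L$, with the following property. Let $\psi(0)=\psi_{\rm in}(1+\zeta)$, where the noise $\zeta(x,y)\in H^2$ has $H^1$ norm $\delta$, and let $\delta+L^{1/2}\varepsilon^{3/2}\le\delta_0$. Then the solution of Eq. (1) exists for $0\le t\le\tau_0/\varepsilon^2$, and*

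$$
\|n-n_{\rm BO}\|_{L^2}\le C\left(\delta+L^{1/2}\varepsilon^{3/2}\right). \tag{6}
$$

*If $\zeta=0$, then also $\sup|n-n_{\rm BO}|\le C\varepsilon^{3/2}$.*

The pulses themselves have height of order $\varepsilon$ and norm of order $L^{1/2}\varepsilon^{1/2}$, so both errors are relatively small. The proof adapts the relative energy method [15] to the kernel (2), which need not be positive. Below, $\|\cdot\|$ is the $L^2$ norm on the channel, $\langle X\rangle=(1+X^2)^{1/2}$, and $C$ denotes constants independent of $\varepsilon$, $L$ and $\delta$.

*Initial state for merging:* Write $\psi_{\rm in}=1+w(x)$ with $w$ real. The stationary equation is

$$
\left(-\tfrac12\partial_x^2+2W\right)w=-V-Vw-W(w^2)-wW(2w+w^2).
$$

By Eq. (4), the operator on the left has a bounded inverse from $L^2(\mathbb R)$ to $H^2(\mathbb R)$. Substituting $w=-V/2$ leaves a remainder of norm $O(\varepsilon^{3/2})$. On a ball of radius $C\varepsilon^{3/2}$ about this function, the right side has Lipschitz constant $O(\varepsilon^{1/2})$. The contraction principle therefore gives a stationary state with

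$$
\|\psi_{\rm in}-1+V/2\|_{H^2(\mathbb R)}\le C\varepsilon^{3/2}. \tag{7}
$$

This is the state continuously connected to the uniform gas, and it is the one meant in the theorem.

*Reference flow:* The BO equation preserves every Sobolev space $H^s$ with $s\ge2$. It also preserves $H^s\cap L^2(|X|^{2r}dX)$ for $r\le s$ and $r<5/2$ (Theorem 1 of Ref. [16]). We take $r=5/4$ and interpolate with $H^{10}$ (Lemma 1 of Ref. [16]). This gives

$$
\|u\|_{H^s(\mathbb R)}\le C_s,\qquad\|\langle X\rangle^{9/8}u\|_{H^1(\mathbb R)}\le C\qquad(|\tau|\le\tau_0). \tag{8}
$$

Put $Q_\pm=Q[u_\pm]$, and define a reference density and velocity by

$$
\tilde n=n_{\rm BO}-\sigma\varepsilon^2b|D|U,\qquad
\tilde n\tilde v=\varepsilon(u_+-u_-)+\varepsilon^2(Q_+-Q_-).
$$

Equation (5) says that $\partial_tu_\pm=\mp\varepsilon\partial_X(u_\pm+\varepsilon Q_\pm)$. Hence the continuity equation $\tilde n_t+(\tilde n\tilde v)_x=0$ holds exactly. Also $\tilde v=0$ at $t=0$.

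The error in the Euler equation is

$$
R=\tilde v_t+h_x,\qquad
h=\tfrac12\tilde v^2+W(\tilde n-1)+\sigma V-\frac{(\sqrt{\tilde n})_{xx}}{2\sqrt{\tilde n}} .
$$

By Eqs. (3) and (8), the following expansions hold, with remainders measured in any Sobolev norm in $X$:

$$
\begin{aligned}
\tilde v&=\varepsilon(u_+-u_-)+\varepsilon^2\left[(Q_+-u_+^2)-(Q_--u_-^2)+\sigma U(u_+-u_-)\right]+O(\varepsilon^3),\\
\tilde v_t&=-\varepsilon^2\partial_X(u_++u_-)-\varepsilon^3\partial_X\sum_\pm(2Q_\pm-u_\pm^2)-\varepsilon^3\sigma U\partial_X(u_++u_-)+O(\varepsilon^4),\\
h&=\varepsilon(u_++u_-)+\varepsilon^2\left[\tfrac12(u_+-u_-)^2-b|D|(u_++u_-)\right]+O(\varepsilon^3).
\end{aligned}
$$

Since $2Q_\pm-u_\pm^2=\frac12u_\pm^2-b|D|u_\pm$, the self-interaction of each pulse cancels, leaving

$$
R=-\varepsilon^3\left[\partial_X(u_+u_-)+\sigma U\partial_X(u_++u_-)\right]+O(\varepsilon^4).
$$

In each remaining product, the centers of the two factors are at least $\varepsilon t$ apart in $X$. At every point, one factor is therefore at least $\varepsilon t/2$ from its center. By Eq. (8), the bracket has $L^2(dX)$ norm at most $C\langle\varepsilon t\rangle^{-9/8}$, which is integrable in time. Returning to the variable $x$, we obtain

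$$
\sup|R|\le C\varepsilon^3,\qquad\int_0^{\tau_0/\varepsilon^2}\|R\|\,dt\le CL^{1/2}\varepsilon^{3/2}. \tag{9}
$$

*Relative energy:* Let $S=\int_0^x\tilde v\,dx'$, and write $\psi=\sqrt{\tilde n}\,e^{iS}\chi$. Define

$$
\eta=n-\tilde n,\qquad\mathbf j=\tilde n\,{\rm Im}(\chi^*\nabla\chi),\qquad P=S_t+h,
$$

so that $P_x=R$. Equation (1) becomes

$$
i(\chi_t+\tilde v\chi_x)=-\frac{\nabla\cdot(\tilde n\nabla\chi)}{2\tilde n}+(W\eta+P)\chi, \tag{10}
$$

which implies $\eta_t+(\tilde v\eta)_x+\nabla\cdot\mathbf j=0$.

We now differentiate the kinetic energy of $\chi$, using the continuity equation for $\tilde n$. The first term on the right of Eq. (10) contributes the real part of a purely imaginary quantity and drops out. Thus

$$
\frac{d}{dt}\,\frac12\int\tilde n|\nabla\chi|^2=-\int\tilde n\tilde v_x|\chi_x|^2-\int\mathbf j\cdot\nabla(W\eta+P).
$$

The equation for $\eta$ gives

$$
\frac{d}{dt}\,\frac12\int\eta W\eta=\int\mathbf j\cdot\nabla W\eta+\int\tilde v\eta\,\partial_xW\eta .
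$$

Let $\mathcal H=\frac12\int\tilde n|\nabla\chi|^2+\frac12\int\eta W\eta$. Adding the two identities, and using that $\partial_xW$ is antisymmetric, we find

$$
\dot{\mathcal H}=-\int\tilde n\tilde v_x|\chi_x|^2+\frac12\int\eta\,[\tilde v,\partial_xW]\,\eta-\int j_1R, \tag{11}
$$

where $j_1$ is the $x$ component of $\mathbf j$.

*Error bound:* Put $\rho=|\chi|-1$ and $M^2=\|\nabla\chi\|^2+\|\rho\|^2$. We have $|\nabla\rho|\le|\nabla\chi|$ and $\eta=\tilde n(2\rho+\rho^2)$. The embedding $H^1\subset L^4$ holds uniformly in $L\ge1$, so $\|\eta-2\rho\|\le C(\varepsilon+M)M$. For $M\le1$ it follows that

$$
\mathcal H=\tfrac12\left(\|\nabla\chi\|^2-\|\nabla\rho\|^2\right)+2\int\rho\left(W-\tfrac14\nabla^2\right)\rho+O\!\left((\varepsilon+M)M^2\right).
$$

By Eq. (4), there is an $m_0>0$ such that

$$
M^2/C\le\mathcal H\le CM^2\qquad\text{whenever }\varepsilon,M\le m_0 . \tag{12}
$$

We estimate the three terms of Eq. (11) in this range.

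1. The first is at most $C\varepsilon^2M^2$, because $|\tilde v_x|\le C\varepsilon^2$.
2. In the second, the symbol $k_x\hat W$ is Lipschitz in $k_x$, uniformly in $k_y$. Young's inequality in Fourier space bounds the norm of the commutator by $C\int|p|\,|\hat{\tilde v}(p)|\,dp\le C\varepsilon^2$. This term is also at most $C\varepsilon^2M^2$.
3. In the third, $|j_1|\le C(1+|\rho|)|\chi_x|$. It is at most $C\|R\|M+C\varepsilon^3M^2$.

Therefore

$$
\dot{\mathcal H}\le C\varepsilon^2\mathcal H+C\|R\|\,\mathcal H^{1/2}.
$$

Initially $M\le C(\delta+L^{1/2}\varepsilon^{3/2})$. This follows from Eq. (7) for merging, and from $\tilde n(0)=1-\varepsilon^2b|D|U$ for splitting. Gronwall's inequality and Eq. (9) then give

$$
M(t)\le C\left(\delta+L^{1/2}\varepsilon^{3/2}\right)\qquad(t\le\tau_0/\varepsilon^2). \tag{13}
$$

For small $\delta_0$ the right side is below $m_0$, so by continuity the solution never leaves the range of Eq. (12).

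It remains to check that the solution exists throughout this interval. A local solution $\phi=\psi-1\in H^2$ exists because $H^2$ is an algebra on which $W$ is bounded, and this regularity justifies Eq. (11). Equation (13) bounds $\|\nabla\phi\|$ and $\|n-1\|$. The inequality $\frac{d}{dt}\|\phi\|\le\|W(n-1)+\sigma V\|$ then bounds $\|\phi\|_{H^1}$. Finally, as in Ref. [17] and with constants that may depend on $\varepsilon$ and $L$,

$$
\frac{d}{dt}\|\phi\|_{H^2}\le C'\left(1+\|\hat\phi\|_{L^1}^2\right)\left(1+\|\phi\|_{H^2}\right),\qquad
\|\hat\phi\|_{L^1}^2\le C'\log\left(2+\|\phi\|_{H^2}\right).
$$

These inequalities exclude blow-up in $H^2$.

Equation (6) now follows from $\|\eta\|\le CM$ and the definition of $\tilde n$. If $\zeta=0$, the solution is independent of $y$. We may then take $L=1$ and use $H^1(\mathbb R)\subset L^\infty$ to obtain the uniform bound. ∎

We turn to the contents of the pulses. Let $\Pi$ project onto positive wave numbers. On its range, define

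$$
\mathcal A=-i|b|\partial_x-\tfrac34\Pi V,
$$

and call its negative eigenvalues $-E_1<\dots<-E_N$. By scaling, $N$ and $E_j/\varepsilon$ do not depend on $\varepsilon$. Neither does the number

$$
\nu=\frac{3}{8\pi|b|}\int V\,dx . \tag{14}
$$

**Theorem 2.** *Assume Eq. (4), $b\ne0$ and $\zeta=0$. Then*

$$
\lim_{\tau\to\infty}\ \limsup_{\varepsilon\to0}\ \frac1\varepsilon\sup_x\left|n-n_{\rm sol}\right|_{t=\tau/\varepsilon^2}=0,
$$

*where $n_{\rm sol}$ is as follows.*

*(a) For merging with $b>0$, and for splitting with $b<0$, $n_{\rm sol}=1-\sigma V$. No soliton is emitted.*

*(b) For merging with $b<0$, and for splitting with $b>0$,*

$$
n_{\rm sol}=1-\sigma V+{\rm sgn}(b)\sum_\pm\sum_{j=1}^N\frac{8E_j/3}{1+(2E_j/b)^2(x-x_j\mp c_jt)^2},\qquad c_j=1+{\rm sgn}(b)E_j, \tag{15}
$$

*with constant offsets $x_j$. The number of solitons on each side satisfies $N\ge\lceil\nu\rceil\ge1$. For $\alpha>0$, each speed $c_j$ decreases strictly with $\theta$ on the interval where that soliton exists.*

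*Asymptotic profile:* Set $q=3u/(2b)$ and $s=b\tau/2$. Equation (5) takes the standard form

$$
q_s-\partial_X|D|q+\partial_X(q^2)=0,\qquad q_0=\frac{3}{2b}\left(\sigma-\tfrac12\right)U .
$$

We use the following theorem of Gassot, Gérard and Miller [14]. Suppose that $q_0$ is real, that $q_0$ and $Xq_0$ lie in $H^1$, and that $X^2q_0$ differs from a constant by an $L^2$ function. Then $D-\Pi q_0$ has finitely many negative eigenvalues $\lambda_j$, all simple. As $s\to\pm\infty$, the solution approaches in $H^1$ the sum of a linear BO wave and

$$
\sum_j\frac{4|\lambda_j|}{1+4\lambda_j^2\,(X-X_j-2|\lambda_j|s)^2}.
$$

The linear wave tends to zero uniformly in $X$.

Our profiles $U$ meet these hypotheses. In case (a), $q_0\le0$, so $D-\Pi q_0$ is nonnegative and the sum is empty. In case (b), $q_0=3U/(4|b|)$, so $\lambda_j=-E_j/(\varepsilon|b|)$. Undoing the scalings and applying the uniform bound of Theorem 1 gives the stated profiles.

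*Number of solitons:* The bound $N\ge\lceil\nu\rceil$ is suggested by the BO trace formulas [18]. We give a direct variational proof.

The function $q^+=\Pi q_0$ extends analytically to the upper half-plane. Two integrations by parts in its Fourier integral give $q^+(z)=i\nu/z+O(|z|^{-2})$ there. Hence

$$
\mathcal E(z)=\exp\left(i\int_0^zq^+\,dz'\right)
$$

is analytic, has no zeros, and is $O(|z|^{-\nu})$.

For a nonzero polynomial $p$ of degree less than $\nu$, put $f=p\,\mathcal E$ and $g=p\,\mathcal E^*$ on the real line. Then $f$ extends analytically upward and $g$ extends downward. Since $q_0=q^++(q^+)^*$, we have the pointwise identity

$$
f^*(D-q_0)f=g^*Dg .
$$

For some $\gamma>0$, both functions are $O(|X|^{-\gamma})$ and their derivatives are $O(|X|^{-1-\gamma})$. Both sides of the identity are therefore integrable.

To obtain square-integrable functions, set $f_\epsilon=f/(1-i\epsilon X)$ and $g_\epsilon=g/(1+i\epsilon X)$. These contain only positive and only negative wave numbers, respectively. Dominated convergence, followed by Fatou's lemma, gives

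$$
\lim_{\epsilon\to0}\int f_\epsilon^*(D-q_0)f_\epsilon
=-\lim_{\epsilon\to0}\int g_\epsilon^*|D|g_\epsilon
\le-\frac1{2\pi}\iint\frac{|g(X)-g(X')|^2}{|X-X'|^2}\,dX\,dX'<0 .
$$

The polynomials of degree less than $\nu$ form a space of dimension $\lceil\nu\rceil$. For small $\epsilon$, the form of $D-\Pi q_0$ is thus negative definite on a space of that dimension. The min-max principle gives $N\ge\lceil\nu\rceil$.

*Dependence on direction:* The operator $-i\partial_x$ is strictly positive on the range of $\Pi$. By min-max, each $E_j$ therefore decreases strictly as $|b|$ increases. Since $b$ increases with $\theta$, the speed $c_j=1+{\rm sgn}(b)E_j$ decreases with $\theta$ for either sign of $b$. ∎

The selection rule is summarized below.

| | $\cos\theta>\cot\alpha$ | $\cos\theta<\cot\alpha$ |
|---|---|---|
| Merging | at least $\lceil\nu\rceil$ dark, subsonic solitons per side | no solitons |
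| Splitting | no solitons | at least $\lceil\nu\rceil$ bright, supersonic solitons per side |

For a Lorentzian $V=V_0/(1+x^2/w_0^2)$, Eq. (14) gives $\nu=3V_0w_0/(8|b|)$. When $\nu$ is an integer, the known BO spectrum [19] gives $N=\nu$ and $E_j=|b|z_j/(2w_0)$, where the $z_j$ are the zeros of the Laguerre polynomial $L_N$. The bound on $N$ is therefore sharp.

### A. Merging of two fragments

*Anisotropic merging:* For $\alpha>\pi/4$, dark solitons appear only when the barrier normal lies within $\theta_c=\arccos(\cot\alpha)$ of the dipole projection. They are fastest along the projection, which is the ordering seen numerically in Ref. [8]. Their number grows at least as $(\theta_c-\theta)^{-1}$ toward the edge of this cone. Outside the cone, the same barrier produces only dispersing sound.

The interaction enters Eq. (15) only through $b$, so no roton is needed. For example, at $\alpha=\pi/2$ and $a>a_{\rm dd}$ we have $\hat W\ge1$, and the Landau velocity equals the sound speed in every direction. The soliton speeds still depend strictly on $\theta$.

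Two further statements hold for barriers of any strength. The first concerns the energy per unit length,

$$
\Omega=\int\left[\tfrac12|\psi_x|^2+Vn+\tfrac12(n-1)W(n-1)\right]dx .
$$

Along any smooth branch of nonuniform planar stationary states, stationarity gives

$$
\frac{d\Omega}{d\theta}=-\frac{\beta'(\theta)}2\int(n-1)\,F(\ell|\partial_x|)\,(n-1)\,dx<0\qquad(\alpha>0,\ 0<\theta<\pi/2).
$$

The cost of the barrier thus falls monotonically with $\theta$. This agrees with the two trapped energies, $9.96\,\hbar\omega$ and $9.72\,\hbar\omega$, reported in Ref. [8].

The second concerns the edge of the cone, $\cos\theta=\cot\alpha$. There $\beta=0$, so $\hat W(k_x,0)=1$ for every $k_x$. Planar merging is then governed exactly by the integrable cubic Schrödinger equation. The run of Ref. [8] with $\alpha=\pi/4$ and $\theta=0$ has this orientation.

For real initial data, each eigenvalue $\lambda^2<1$ of $-\partial_x^2+\psi_{\rm in}^2+\psi_{\rm in}'$ yields a pair of dark solitons with velocities $\pm\lambda$ [20]. Consider an impenetrable barrier of half-width $d$, so that $\psi_{\rm in}=\tanh(|x|-d)$ outside it. With $K=\sqrt{1-\lambda^2}$, the eigenfunction is proportional to

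- $e^{-Kx}$ for $x>d$,
- $\cos(\lambda x+\varphi)$ for $|x|<d$,
- $e^{K(x+d)}\left[K-\tanh(x+d)\right]$ for $x<-d$.

Matching logarithmic derivatives gives $\varphi-\lambda d=\arcsin\lambda$ and $\varphi+\lambda d=\arccos\lambda$, both modulo $\pi$. Hence

$$
\lambda d+\arcsin\lambda=(2m+1)\pi/4,\qquad m=0,1,\dots
$$

There are exactly four solitons when $\pi/4<d<3\pi/4$. The barrier of Ref. [8] exceeds $\mu$ for $|x|\lesssim2.2\,\xi$, and four solitons were found there. This comparison is only an estimate, since that barrier is soft and the cloud is trapped.

*Isotropic merging:* At $\alpha=0$, $b$ is positive and independent of $\theta$. Weak merging then emits no solitons in any direction, and the same holds for all $\alpha<\pi/4$. By contrast, in a condensate with contact interactions every density dip of uniform phase emits at least one pair [20].

### B. Anisotropic splitting

In Ref. [8], the two splitting runs were nearly indistinguishable at early times. The uniform gas shows the same behavior for a smooth barrier of any strength. Starting from $\psi=1$, the density is even in $t$, and $n=1+\frac12t^2V''+O(t^4)$. The orientation first enters through the term $\partial_x[n\,\partial_xW(n-1)]$ in $n_{tt}$. Integrating twice in time gives

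$$
n_\theta-n_{\theta'}=-\frac{t^4}{24}\left[\beta(\theta)-\beta(\theta')\right]F(\ell|\partial_x|)V''''+O(t^6).
$$

Theorem 2 shows that this late onset does not imply a small effect. For $\alpha<\pi/4$, splitting emits bright solitons in all directions, with

$$
\frac{\nu(\theta=0)}{\nu(\theta=\pi/2)}=\frac{\cos^2\alpha}{\cos2\alpha}.
$$

This ratio is about 3.4 at $\alpha=40^\circ$ and diverges as $\alpha\to\pi/4$. For $\pi/4<\alpha<\pi/2$, bright solitons are emitted at $\theta=\pi/2$ and none at $\theta=0$.

At $\tan^2\alpha=2$, where $\beta=-(a_{\rm dd}/a)\cos2\theta$, the two quenches mirror each other. Splitting at $\theta=\pi/2$ and merging at $\theta=0$ give bright and dark trains with identical $E_j$.

For a Gaussian barrier $V_0e^{-2x^2/w_0^2}$, Eq. (14) reads, in physical units,

$$
\nu=\frac{3}{8\pi}\,\frac{V_0}{\mu}\,\frac{w_0}{|\beta(\theta)|\,l_z}.
$$

For the gas of Ref. [8], with $\theta=\pi/2$ and $V_0=0.2\mu$, one reaches $\nu=1$ at $w_0\approx28\ \mu{\rm m}$. An observation would therefore need a much larger cloud than the one simulated there, or tighter axial confinement.

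## IV. Summary of results

We have proved that the pulses emitted by weak merging or splitting of a quasi-two-dimensional dipolar condensate obey the BO equation. The error bound holds for the two-dimensional GPE, with noise, over the time in which solitons form.

The sign of $\cos^2\alpha-\sin^2\alpha\cos^2\theta$ decides which quench emits solitons, and whether they are dark or bright. The operator $\mathcal A$ fixes their heights, widths and speeds, and there are at least $\lceil\nu\rceil$ on each side. The directional dependence found numerically in Ref. [8] thus becomes a selection rule, which is as sharp for splitting as for merging.

The two theorems concern a uniform background, weak barriers and times of order $\varepsilon^{-2}$. They do not assert that the solitons persist forever, and they do not exclude dark solitons from strong merging at $b>0$, which Ref. [8] observed. For strong barriers we have obtained strict anisotropy at every tilt, the monotonic barrier energy, the $t^4$ onset in splitting, and exact merging on the edge of the cone. The long-time dynamics of strong barriers in other directions, and in a harmonic trap, remains open.
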